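\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Ha}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title{Sharp conditions for the graph-null property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\footnotetext[1]{{\bf MR subject classification:} 28A75}

\begin{abstract}
A plane set $A$ is called {\it graph-null} if $A+\graph g$ has area zero for
some $g\colon[0,1]\to\R$. We prove that a set of $\sigma$-finite length is
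graph-null if and only if all of its vertical sections are null. In particular,
every function of bounded variation has a graph-null graph. This answers the
question of Laczkovich and M\'ath\'e about monotone functions. The result is
sharp: it fails for every weaker Hausdorff gauge, and for the $\Phi$-variation
whenever $\Phi(t)=o(t)$.

We also find the exact threshold for moduli of continuity. All functions with
a given concave modulus $\omega$ have graph-null graphs if and only if
$\int_0^1dt/\omega(t)=\infty$.
\end{abstract}

\section{Introduction and main results}\label{s1}

A set $A\subset\R^2$ is {\it graph-null} if $\la_2(A+\graph g)=0$ for a
suitable $g\colon[0,1]\to\R$, where $\la_d$ stands for Lebesgue outer measure
in $\R^d$. This notion is due to Laczkovich and M\'ath\'e \cite{LM}. It comes
from a version of the Kakeya needle problem in which $A$ is moved by horizontal
and vertical translations, and only the area swept by the horizontal ones is
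counted. If this area can be made arbitrarily small, then $A$ is said to have
the {\it translational Kakeya property} ${\rm(K^t)}$. Equivalently,
$$\inf_h\la_2(A+\graph h)=0,$$
where $h$ runs through the {\it simple} functions, that is, the functions which
are constant inside each interval of some finite partition of $[0,1]$. By
\cite[Theorem 1.4]{LM}, {\it a compact set is graph-null if and only if it has
property ${\rm(K^t)}$.} This is the only result of \cite{LM} that our proofs
use.

A theorem of Sawyer \cite{S} implies that $C^1$ graphs are graph-null.
Laczkovich and M\'ath\'e extended this to absolutely continuous curves
$(\gamma_1,\gamma_2)$ with $\gamma_1'\ne0$ a.e.\ \cite[Theorem 1.8]{LM}. They
also proved that the graph of a typical continuous function is graph-null,
constructed a continuous function whose graph is not, and asked whether all
continuous monotone functions have graph-null graphs. A related theorem of
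Chang and Cs\"ornyei \cite[Theorem 1.2]{CC} says that a rectifiable set of
finite length can be translated within a small area, if at each moment we may
discard the points whose tangents lie in a short interval of directions.

These results on curves are proved by sliding each piece of the curve along
its tangent. For our problem this is not possible where the tangent is
vertical, and on the graph of a singular function this happens on a set of
positive length. Our first theorem shows that tangents play no role. We write
$A_x=\{y:(x,y)\in A\}$ and $A^y=\{x:(x,y)\in A\}$.

\begin{theorem}\label{t1}
Let $A$ be a subset of a Borel set $B\subset\R^2$ such that $B^y$ is countable
for a.e.\ $y$. Then $A$ is graph-null if and only if $\la_1(A_x)=0$ for every
$x$.
\end{theorem}

The proof is given in Section \ref{s2}. It rests on the extinction of a
critical branching process.

\begin{cor}\label{c1}
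A set $A\subset\R^2$ of $\sigma$-finite $\Ha^1$ measure is graph-null if and
only if $\la_1(A_x)=0$ for every $x$.
\end{cor}

Indeed, $A$ is covered by countably many Borel sets of finite $\Ha^1$ measure,
and almost every horizontal section of such a set is finite
\cite[Theorem 7.7]{Ma}. In particular, the question of \cite{LM} has an
affirmative answer.

\begin{cor}\label{c2}
If $f\colon[a,b]\to\R$ is monotone, or more generally of bounded variation,
then $\graph f$ is graph-null.
\end{cor}

\begin{remarks}
1. By Corollary \ref{c1}, a rectifiable curve has property ${\rm(K^t)}$ exactly
when it meets each vertical line in a null set. This contains
\cite[Theorem 1.8]{LM}: if $\gamma_1'\ne0$ a.e., then the level sets of
$\gamma_1$ are null, and so are their images under the absolutely continuous
function $\gamma_2$.

2. Theorem \ref{t1} applies to every continuous function almost all of whose
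level sets are countable. By a theorem of Banach \cite[Chapter IX, \S7]{Saks},
this includes the continuous functions with Lusin's property (N), and hence all
everywhere differentiable functions.

3. Some measurability assumption is needed in Theorem \ref{t1}, since there is
a set of positive outer area having at most two points on each line \cite{Si}.
\end{remarks}

Next we show that both corollaries are optimal. Let
$\Phi,\phi\colon[0,\infty)\to[0,\infty)$ be nondecreasing. The
{\it $\Phi$-variation} of $f\colon[0,1]\to\R$ is the supremum of the sums
$\sum_i\Phi(|f(x_i)-f(x_{i-1})|)$ over all partitions of $[0,1]$. The Hausdorff
measure with gauge $\phi$ is denoted by $\Ha^\phi$.

\begin{theorem}\label{t2}
Suppose that $\lim_{t\to0}\Phi(t)/t=0$ and $\liminf_{t\to0}\phi(t)/t=0$. Then
there is an $f\in C[0,1]$ of finite $\Phi$-variation such that
$\Ha^\phi(\graph f)=0$, but $\graph f$ is not graph-null.
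\end{theorem}

We prove this in Section \ref{s3}. It follows that Corollary \ref{c1} holds
with $\Ha^\phi$ in place of $\Ha^1$ only if $\liminf_{t\to0}\phi(t)/t>0$, and
then it gives nothing new. Likewise, for convex $\Phi$ with $\Phi(0)=0$,
Corollary \ref{c2} extends to the functions of finite $\Phi$-variation only if
these are all of bounded variation.

For moduli of continuity the threshold lies strictly beyond the Lipschitz
class. By a {\it modulus} we mean a continuous, nondecreasing, concave function
$\omega\not\equiv0$ on $[0,1]$ with $\omega(0)=0$. Let $C^\omega$ be the set of
those $f\colon[0,1]\to\R$ for which $|f(x)-f(x')|/\omega(|x-x'|)$ is bounded.
The next two theorems, proved in Sections \ref{s4} and \ref{s5}, show that the
dividing line is Osgood's condition.

\begin{theorem}\label{t3}
If $\omega$ is a modulus with $\int_0^1dt/\omega(t)=\infty$, then $\graph f$ is
graph-null for every $f\in C^\omega$.
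\end{theorem}

\begin{theorem}\label{t4}
If $\omega$ is a modulus with $\int_0^1dt/\omega(t)<\infty$, then there is an
$f\in C^\omega$ such that $\graph f$ is not graph-null.
\end{theorem}

For example, if $\omega(t)=t\log^a(1/t)$ near $0$, then the first case occurs
for $0\le a\le1$ and the second for $a>1$. Thus {\it the nowhere differentiable
Takagi function and Weierstrass function $\sum2^{-n}\cos(2^n\pi x)$ have
graph-null graphs.} On the other hand, {\it some function which is H\"older of
every exponent less than $1$ has a graph that is not graph-null.}

We do not obtain a description of all compact graph-null sets. Our
counterexamples, like that of \cite{LM}, are verified by $L^2$ estimates, a
method familiar from C\'ordoba's work on Kakeya sets \cite{Co}. This suggests
the following question, in which $\nu_h$ is the image of Lebesgue measure on
$[0,1]$ under $t\mapsto(t,h(t))$.

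{\it If a compact set is not graph-null, must it carry a probability measure
$\mu$ such that the measures $\mu*\nu_h$, with $h$ simple, are bounded in
$L^2$?}

\section{Proof of Theorem \ref{t1}}\label{s2}

Call a compact set $C\subset\R^2$ {\it thin} if its vertical sections are null
and each of its horizontal sections has at most one point. For a thin set $C$,
a simple function $g$ and $z\in\R^2$ put
$$T_g(z)=\{t\in[0,1]: z-(t,g(t))\in C\},\qquad n_g(z)=\#T_g(z).$$
Each value of $g$ contributes at most one element to $T_g(z)$. Hence $n_g$ is a
bounded Borel function with bounded support, and $\{n_g>0\}=C+\graph g$. Let
$\varphi(r)=((1+r)/2)^2$. We use the convention $0^0=1$.

\begin{lemma}\label{l1}
Let $C$ be thin, $g$ simple, $0\le r<1$ and $\ep>0$. Then there are
$\ell\in(0,\ep)$ and a simple function $\xi\colon[0,1]\to\{0,1\}$ such that
$$\int\big(1-r^{n_{g+\ell\xi}}\big)\,d\la_2<
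\int\big(1-\varphi(r)^{n_g}\big)\,d\la_2+\ep .$$
\end{lemma}

\begin{proof}
Write $z_\ell=z-(0,\ell)$. For every $\ell$ and $\xi$ we have
\begin{equation}\label{e1}
n_{g+\ell\xi}(z)=\#\{t\in T_g(z):\xi(t)=0\}+\#\{t\in T_g(z_\ell):\xi(t)=1\}.
\end{equation}
For fixed $z$ and $t$, the set $\{\ell:t\in T_g(z_\ell)\}$ is congruent to a
vertical section of $C$, so it is null. Since $T_g(z)$ is finite, Fubini's
theorem shows that a.e.\ $\ell$ satisfies
\begin{equation}\label{e2}
T_g(z)\cap T_g(z_\ell)=\emptyset\quad\text{for a.e. }z.
\end{equation}
As $n_g$ is integer valued and translation is continuous in $L^1$, we can fix
$\ell\in(0,\ep)$ such that \eqref{e2} holds and $n_g(z_\ell)=n_g(z)$ outside a
set of measure $\ep/2$.

Divide $[0,1]$ into $m$ disjoint intervals of equal length. On each of them let
$\xi_m$ be $0$ or $1$ with probability $1/2$, independently. For a.e.\ $z$, the
$n_g(z)+n_g(z_\ell)$ points of $T_g(z)\cup T_g(z_\ell)$ lie in different
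intervals when $m$ is large. In that case \eqref{e1} gives
$$\E\,r^{n_{g+\ell\xi_m}(z)}=\Big(\frac{1+r}2\Big)^{n_g(z)+n_g(z_\ell)}.$$
All the functions $n_{g+\ell\xi_m}$ vanish outside a fixed bounded set. By
dominated convergence,
$$\lim_{m\to\infty}\E\int\big(1-r^{n_{g+\ell\xi_m}}\big)\,d\la_2\le
\int\big(1-\varphi(r)^{n_g}\big)\,d\la_2+\frac\ep2,$$
so some realization of some $\xi_m$ has the required property.
\end{proof}

The passage from $g$ to $g+\ell\xi$, where $\xi$ is a simple function with
values in $\{0,1\}$, will be called a {\it move of size $\ell$}.

\begin{lemma}\label{l2}
Let $C$ be thin, $g$ simple and $\ep>0$. Then finitely many moves lead from $g$
to a function $g^*$ with $\la_2(C+\graph g^*)<\ep$. Before each move we may
prescribe an arbitrary positive upper bound for its size.
\end{lemma}

\begin{proof}
Let $r_0=0$ and $r_{i+1}=\varphi(r_i)$. Since $r<\varphi(r)<1$ on $[0,1)$, we
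have $r_i\to1$. Fix $p\ge1$ with $\int(1-r_p^{n_g})\,d\la_2<\ep/2$. Apply
Lemma \ref{l1} successively with $r=r_{p-1},\dots,r_0$, each time with an error
less than $\ep/(2p)$ and less than the prescribed bound. The last function
$g^*$ satisfies
$\la_2(C+\graph g^*)=\int(1-r_0^{n_{g^*}})\,d\la_2<\ep$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t1}.}
Suppose that $\la_1(A_{x_0})>0$. For any $g$, each vertical section of
$A+\graph g$ over $[x_0,x_0+1]$ contains a translate of $A_{x_0}$. By Fubini's
theorem, $A+\graph g$ is not null.

Now suppose that every $A_x$ is null. We claim that
\begin{equation}\label{e3}
A\subset(\R\times Y)\cup\bigcup_{m=1}^\infty C_m,
\end{equation}
where $\la_1(Y)=0$ and the sets $C_m$ are thin. Remove from $B$ a Borel null
set of horizontal lines so that all horizontal sections become countable. By
the Lusin--Novikov theorem \cite[Theorem 18.10]{K}, what remains is a countable
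union of sets $\{(\psi(y),y):y\in D\}$ with $D$ and $\psi$ Borel. Consider one
of them. The set $X=\{x:\la_1(\psi^{-1}(x))>0\}$ is countable, so the
projection of $A\cap(X\times\R)$ to the $y$ axis is null. By Lusin's theorem,
$D\setminus\psi^{-1}(X)$ is the union of a null set and countably many compact
sets $F$ on which $\psi$ is continuous. The sets $\{(\psi(y),y):y\in F\}$ are
thin, and \eqref{e3} follows. We may assume that each term of the sequence
$(C_m)$ is repeated infinitely often.

Choose open intervals $I_j\ne\emptyset$ of finite total length that cover each
point of $Y$ infinitely many times. Take $1<j_1<j_2<\dots$ with
$\sum_{j\ge j_k}|I_j|<4^{-k}$, and put $\tau_k=\min\{|I_j|:j<j_{k+1}\}$.

Starting from $g_0=0$, we make moves $g_k=g_{k-1}+\ell_k\xi_k$, grouped into
rounds. In the $m$th round we use Lemma \ref{l2} to reach a function $g_{k(m)}$
with $\la_2(C_m+\graph g_{k(m)})<1/m$. As in \cite{CC,LM}, this inequality
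survives small perturbations. Indeed, $\la_2(C_m)=0$, so the compact set
$C_m+\cl(\graph g_{k(m)})$ has measure less than $1/m$, and so does its closed
$\eta_m$-neighbourhood for some $\eta_m>0$. Since the size of each move can be
bounded just before it is made, we can arrange that
$$\sum_{i>k}\ell_i\le\tau_k\quad(k\ge1),\qquad
\sum_{i>k(m)}\ell_i\le\eta_m\quad(m\ge1).$$
Let $g=\sum_k\ell_k\xi_k$. Then $\la_2(C_m+\graph g)<1/m$ for every $m$. In
view of the repetitions, all the sets $C_m+\graph g$ are null.

For every $k$, the range $P$ of $g$ is covered by $2^k$ intervals of length
$\tau_k$. Hence $\la_1(I_j+P)\le2^{k+1}|I_j|$ for $j_k\le j<j_{k+1}$, and
$$\la_1(Y+P)\le\sum_{j\ge j_k}\la_1(I_j+P)\le\sum_{i\ge k}2^{i+1}4^{-i}\to0
\qquad(k\to\infty).$$
Thus $(\R\times Y)+\graph g=\R\times(Y+P)$ is null as well. By \eqref{e3}, we
get $\la_2(A+\graph g)=0$. \qed

\section{Proof of Theorem \ref{t2}}\label{s3}

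In this section $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to
$L^2(\R^2)$, and $|s|$ is the length of a segment $s$. Let
$\alpha\colon\R^2\to\R$ be a bounded Borel function vanishing outside finitely
many vertical segments. For a simple function $h$ put
$$T_h\alpha(x,y)=\sum_{t\in[0,1]}\alpha(x-t,y-h(t)).$$
Then $\int T_h\alpha\,d\la_2=\sum_x\int\alpha(x,y)\,dy$. If $\alpha$ vanishes
off the line $x=x_0$, then $\|T_h\alpha\|^2=\int\alpha(x_0,y)^2\,dy$. For two
functions $\alpha,\beta$ as above, $\langle T_h\alpha,T_h\beta\rangle$ equals
$$\int_0^1\sum_{t:\,\tau-t\in[0,1]}\ \sum_x\int
\alpha\big(x+t,y+h(\tau)-h(\tau-t)\big)\beta(x,y)\,dy\,d\tau .$$
This gives a bound that does not depend on $h$:
\begin{equation}\label{e4}
|\langle T_h\alpha,T_h\beta\rangle|\le\sum_{t\in\R}\ \sup_{v\in\R}
\Big|\sum_x\int\alpha(x+t,y+v)\beta(x,y)\,dy\Big|.
\end{equation}

Let $s=\{x_0\}\times[y_0,y_0+a]$ be a vertical segment, $m\ge2$ an integer and
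$\theta>0$. The intervals
$$J_j=y_0+a\cdot[\log_mj-1,\ \log_m(j+1)-1]\qquad(m\le j<m^2)$$
tile $[y_0,y_0+a]$. Their lengths decrease, and are at most $a/(m\log m)$. We
call $\bigcup_j\{x_0+j\theta\}\times J_j$ the {\it ascending $m$-staircase over
$s$ with spacing $\theta$}. Its reflection in the line $y=y_0+a/2$ is the
{\it descending} one.

\begin{lemma}\label{l3}
If $S$ is a staircase over $s$, then $\|T_h\chi_S\|^2\le11|s|$ for every simple
function $h$.
\end{lemma}

\begin{proof}
We estimate the right hand side of \eqref{e4} for $\alpha=\beta=\chi_S$. In
doing so we may assume that $s=\{0\}\times[0,1]$, $\theta=1$ and $S$ is
ascending. Only integers $|t|<m^2$ contribute, each term is at most $1$, and
$t$ and $-t$ give equal terms.

Let $t\ge2$ and $v\in\R$. Suppose that $y\in J_j$ and $y+v\in J_{j+t}$ for some
$j$. Then $m^{1+y}\in[j,j+1]$ and $m^{1+y+v}\in[j+t,j+t+1]$, so
$$t-1\le(m^v-1)\,m^{1+y}\le t+1.$$
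This confines $y$ to an interval of length $\log_m\frac{t+1}{t-1}$ that does
not depend on $j$. Hence the sum in \eqref{e4} is at most
$$3+2\sum_{t=2}^{m^2-1}\log_m\frac{t+1}{t-1}\le3+2\log_m(m^4)=11.$$
\end{proof}

\begin{lemma}\label{l4}
Let vertical segments $s,s'$, an integer $m\ge2$ and $\ep>0$ be given. If $m'$
is large enough, then
$$|\langle T_h\chi_S-T_h\chi_s,\,T_h\chi_{S'}\rangle|<\ep$$
whenever $h$ is simple, $S$ is an $m$-staircase over $s$, and $S'$ is an
$m'$-staircase over $s'$ with the same spacing.
\end{lemma}

\begin{proof}
Let $\theta$ be the spacing. Apart from finitely many points, $\chi_S-\chi_s$
is a telescoping sum of fewer than $m^4$ functions of the form
$$\alpha(x,y)=\big(\chi_{\{x_1+\theta\}}(x)-\chi_{\{x_1\}}(x)\big)\psi(y).$$
Here $\psi=\chi_J$, and $J$ belongs to a finite family of intervals determined
by $s$ and $m$. If we replace $\psi$ by $\psi_1$, then by Lemma \ref{l3} the
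number $\langle T_h\alpha,T_h\chi_{S'}\rangle$ changes by at most
$2\|\psi-\psi_1\|_{L^2(\R)}\sqrt{11|s'|}$. So it suffices to show, for a fixed
$C^1$ function $\psi$ with compact support, that this number tends to $0$ as
$m'\to\infty$, uniformly in $h$, $\theta$, $x_1$ and $S'$.

Let $J'_j$ be the intervals of $S'$, with $J'_j=\emptyset$ unless
$m'\le j<m'^2$, and put $a_j=|J'_j|$. By \eqref{e4},
$$|\langle T_h\alpha,T_h\chi_{S'}\rangle|\le\sum_j\sup_v
\Big|\int_{J'_{j+1}}\psi(y+v)\,dy-\int_{J'_j}\psi(y+v)\,dy\Big|.$$
The two extreme terms are at most $a_{m'}\max|\psi|$. In each of the other
terms, compare the integrand with its value at the common endpoint of the two
intervals. This gives the bound $(a_j-a_{j+1})\max|\psi|+a_j^2\max|\psi'|$. The
sum is therefore at most $a_{m'}(3\max|\psi|+|s'|\max|\psi'|)$, which tends to
$0$.
\end{proof}

By a {\it step function} we mean a nonconstant, right continuous simple
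function whose jumps lie in $(0,1)$. For such an $f$, let $S(f)$ be the union
of the segments joining $(x,f(x-0))$ to $(x,f(x))$, where $x$ runs through the
points of jump. The length of $S(f)$ is the total variation $V(f)$. Put
$H_k=1+\frac12+\dots+\frac1k$.

The point of the next lemma is that the jumps can be made arbitrarily small at
a cost which does not depend on how small they become.

\begin{lemma}\label{l5}
Let $f$ be a step function, $k$ an odd positive integer and $\de>0$. Then there
is a step function $f^*$ such that
\begin{enumerate}[{\rm(i)}]
\item $V(f^*)=kV(f)$, and the jumps of $f^*$ have size at most $\de$;
\item $|f^*-f|$ is at most the size of the largest jump of $f$;
\item $\|T_h\chi_{S(f^*)}\|\le(k+11H_k)\,\|T_h\chi_{S(f)}\|$ for every simple
$h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_1,\dots,s_p$ be the segments of $S(f)$, and put $\ep=V(f)/(2kp^2)$.
Order the pairs $(i,q)$, $1\le i\le k$, $1\le q\le p$, lexicographically. In
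this order we choose integers $m(i,q)$, each larger than the square of the
previous one. We take them so large that the segments of an
$m(i,q)$-staircase over $s_q$ are shorter than $\de$, and that Lemma \ref{l4}
applies to $s_q,s_{q'},m(i,q),m(i',q')$ and $\ep$ whenever $(i,q)<(i',q')$.

Let $S_{i,q}$ be the $m(i,q)$-staircase over $s_q$ with spacing $\theta$,
directed as the jump of $f$ if $i$ is odd, and oppositely if $i$ is even. For
fixed $q$, the staircases $S_{1,q},\dots,S_{k,q}$ follow each other from left
to right. If $\theta$ is small, they all lie to the left of the next jump of
$f$ and of the line $x=1$. Since $k$ is odd, we can replace the $q$th jump of
$f$ by a zigzag running through these $k$ staircases. Doing so for every $q$,
we get a step function $f^*$ with $S(f^*)=\bigcup S_{i,q}$. It satisfies (i)
and (ii).

To prove (iii), fix $h$ and put
$$w_q=T_h\chi_{s_q},\quad w=\sum_qw_q,\quad u_{i,q}=T_h\chi_{S_{i,q}},\quad
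u_i=\sum_qu_{i,q},\quad G=\|w\|.$$
All these functions are nonnegative. In particular,
$V(f)=\sum\|w_q\|^2\le G^2$, so $2kp^2\ep\le G^2$. We first argue as in the
usual proof of the dual form of Doob's $L^2$ inequality. By Lemmas \ref{l3}
and \ref{l4},
$$\|u_i\|^2\le11V(f)+2\sum_{q<q'}\langle w_q,u_{i,q'}\rangle+p^2\ep
\le12G^2+2\langle w,u_i\rangle\le12G^2+2G\|u_i\|.$$
Thus $\|u_i\|^2\le(1+\sqrt{13})^2G^2\le22G^2$.

Let $U_j$ be the sum of the last $j$ of the functions $u_1,\dots,u_k$. For
$j<k$, Lemma \ref{l4} gives
$\langle u_{k-j},U_j\rangle\le\langle w,U_j\rangle+kp^2\ep$. Therefore
$$\|U_{j+1}\|^2\le\|U_j\|^2+2G\|U_j\|+G^2+22G^2=(\|U_j\|+G)^2+22G^2.$$
We have $U_0=0$, and $x^2+22\le(x+\frac{11}{j+1})^2$ for $x\ge j+1$. By
induction, $\|U_j\|\le(j+11H_j)G$. The case $j=k$ is (iii).
\end{proof}

\noindent{\bf Proof of Theorem \ref{t2}.}
Put $k_n=3^n$, $V_n=k_1\cdots k_n$ and $\de_0=1$. For $n\ge1$ choose
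$0<\de_n\le\de_{n-1}/2$ such that
\begin{equation}\label{e5}
\Phi(t)\le\frac{t}{2^nV_{n+1}}\quad(0\le t\le8\de_n),\qquad
\phi(5\de_n)\le\frac{\de_n}{nV_n}.
\end{equation}
Let $f_0=\chi_{[1/2,1]}$, and obtain $f_n$ from $f_{n-1}$ by Lemma \ref{l5}
with $k=k_n$ and $\de=\de_n$. Then $V(f_n)=V_n$, and $f_n$ converges to a
function $f$ with $|f-f_n|\le2\de_n$. The oscillation of $f$ at any point is at
most $5\de_n$ for every $n$, so $f$ is continuous.

Consider the increments $d_i=|f(x_i)-f(x_{i-1})|$ along a partition. If
$d_i>8\de_n$, then $d_i\le2|f_n(x_i)-f_n(x_{i-1})|$. Hence the increments
exceeding $8\de_n$ have sum at most $2V_n$. By \eqref{e5}, for $n\ge1$ the
increments lying in $(8\de_{n+1},8\de_n]$ contribute at most $2^{1-n}$ to
$\sum\Phi(d_i)$. Those exceeding $8\de_1$ contribute at most
$\Phi(2V_1)V_1/(4\de_1)$. Thus $f$ has finite $\Phi$-variation.

The polygon $S(f_n)\cup\graph f_n$ has length $V_n+1$, so it can be cut into at
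most $3V_n/\de_n$ arcs of length at most $\de_n$. The closed
$2\de_n$-neighbourhoods of these arcs cover $\graph f$ and have diameter at
most $5\de_n$. By \eqref{e5}, $\Ha^\phi(\graph f)=0$.

Finally, let $h$ be simple. By Lemma \ref{l5},
$$\|T_h\chi_{S(f_n)}\|\le BV_n,\qquad\text{where}\quad
B=\prod_{i=1}^\infty\Big(1+\frac{11H_{k_i}}{k_i}\Big)<\infty.$$
The function $T_h\chi_{S(f_n)}$ has integral $V_n$ and vanishes outside
$S(f_n)+\graph h$. By the Cauchy--Schwarz inequality, this set has measure at
least $B^{-2}$. It lies in the closed $3\de_n$-neighbourhood of the compact set
$\graph f+\cl(\graph h)$. Letting $n\to\infty$, we see that this compact set
has measure at least $B^{-2}$. It differs from $\graph f+\graph h$ by a null
set. So $\graph f$ does not have property ${\rm(K^t)}$ and, being compact, it
is not graph-null. \qed

\section{Proof of Theorem \ref{t3}}\label{s4}

The proof is a percolation estimate of the kind studied by Lyons \cite{L}.
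Such estimates were applied to Kakeya sets by Bateman and Katz \cite{BK}; see
\cite{BPPSW} for another random construction.

Vertical dilations preserve the graph-null property, so we may assume that
$\omega(1)=1$. Let $N_k$ be the smallest of the numbers $1,4,4^2,\dots$ for
which $\omega(1/N_k)\le4^{-k}$. Then $N_0=1$. Since $\omega(4t)\le4\omega(t)$,
the ratio $b_k=N_{k+1}/N_k$ is a multiple of $4$. For $k\ge1$ we have
$\omega>4^{-k-1}$ on $[4/N_{k+1},4/N_k]$, so the integral of $1/\omega$ over
this interval is at most $4^{k+2}/N_k$. Consequently,
\begin{equation}\label{e6}
\sum_{k=0}^\infty 4^k/N_k=\infty.
\end{equation}

A {\it cell of rank $k$} is a rectangle
$I\times J=[\frac{i-1}{N_k},\frac i{N_k}]\times[\frac{j-1}{4^k},\frac j{4^k}]$
contained in $[0,1]^2$. It consists of $b_k$ columns, each made of four cells
of rank $k+1$. Starting from a cell $R$, keep one of these four cells in each
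column, chosen uniformly and independently. Repeat this in every cell that was
kept, and so on. The intersection of the resulting decreasing sequence of sets
is a random compact set $K(R)$. It has the same projection to the $x$ axis as
$R$. Put $K=K([0,1]^2)$.

\begin{lemma}\label{l6}
If $F\colon[0,1]\to\R$ satisfies $|F(t)-F(t')|\le\omega(|t-t'|)$, then almost
surely $K\cap\graph F=\emptyset$.
\end{lemma}

\begin{proof}
Let $p(R)$ be the probability that $K(R)$ meets $\graph F$. Put
$q_k=\max_I\sum_Jp(I\times J)$, where $I\times J$ runs through the cells of
rank $k$. As $F(I)$ is an interval of length at most $4^{-k}$, it meets at most
three of the intervals $J$. In particular, $q_k\le3$.

Fix $I$, and let $I_1,\dots,I_4$ be its quarters. Let $y_{i,J}$ be the
probability that $K(R')$ meets $\graph F$ for at least one of the cells $R'$ of
rank $k+1$ kept from $I\times J$ above $I_i$. Then
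$$p(I\times J)=1-\prod_{i=1}^4(1-y_{i,J}),\qquad
\sum_Jy_{i,J}\le y:=\frac{b_k}4\cdot\frac{q_{k+1}}4.$$
Thus $q_k\le4y$. We claim that $q_k\le4y-y^2/9$ if $y\le1$. By increasing some
of the numbers $y_{i,J}$, for the same three intervals $J$, we may assume that
$\sum_Jy_{i,J}=y$ for each $i$. Then for each $i$ there is a $J$ with
$y_{i,J}\ge y/3$, and two indices $i\ne i'$ share the same $J$. For this $J$,
$$1-\prod_{l=1}^4(1-y_{l,J})\le\sum_{l=1}^4y_{l,J}-y_{i,J}\,y_{i',J}
\le\sum_{l=1}^4y_{l,J}-\frac{y^2}9,$$
and the claim follows.

Suppose that $q_0>0$. Then every $q_k$ is positive, and
$1/q_k\ge1/(4y)+1/144$. Indeed, this follows from the claim if $y\le1$, and
from $q_k\le3$ if $y>1$. Multiplying by $4^k/N_k$, we get
$$\frac{4^k}{N_kq_k}\ge\frac{4^{k+1}}{N_{k+1}q_{k+1}}+\frac{4^k}{144N_k}.$$
Summation gives $\sum4^k/N_k\le144/q_0$, contradicting \eqref{e6}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t3}.}
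We may assume that $|f(x)-f(x')|\le\omega(|x-x'|)$. Extend $f$ to $\R$
continuously, by a constant on each side of $[0,1]$. If $(x,y)\in\graph f+K$,
then $K$ meets the graph of $F(t)=y-f(x-t)$. By Lemma \ref{l6}, this has
probability zero for each $(x,y)$. By Fubini's theorem,
$\la_2(\graph f+K)=0$ almost surely. Since $K$ projects onto $[0,1]$, it
contains the graph of a function $g\colon[0,1]\to\R$. \qed

\section{Proof of Theorem \ref{t4}}\label{s5}

We work on $\T=\R/\Z$. In this section $|V|$ is the Haar measure of
$V\subset\T^d$, $\|y\|$ is the distance from $y$ to the nearest integer, and
$e(y)=\exp(2\pi iy)$. We put $c=1/1000$, and $C$ denotes various absolute
constants. For Borel functions $f,h\colon\T\to\R$ and $n\in\Z$ let
\begin{align*}
D_{f,h}(x,t,t')&=f(x-t)+h(t)-f(x-t')-h(t'),\\
W_n(f,h)&=\int_{\T^3}e(nD_{f,h})=\int_\T|e(nf)*e(nh)|^2,\\
U_n(f)&=\sup_{\xi\in\Z}\Big|\int_\T e(nf(x)-\xi x)\,dx\Big|^2.
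\end{align*}
By Parseval's formula, $W_{-n}(f,h)=W_n(f,h)\le U_n(f)\le1$.

We shall construct a random $f\in C^\omega$ for which $\sum_nW_n(f,h)$ is
bounded in $h$. The estimate by $U_n(f)$ is too crude to reach the exact
threshold, and serves only as a first step. We improve on it by sampling $h$ at
a few random points. This makes a union bound possible, much as passing to
small subsets does in the study of random Cayley graphs (cf.\ \cite{AP,KS}).

We use McDiarmid's inequality \cite{Mc}. Let $Z$ be a real function of finitely
many independent random variables, and suppose that changing the $i$th variable
changes $Z$ by at most $d_i$. If $\sum d_i^2\le\sigma^2$, then
$\mathbb P(|Z-\E Z|\ge u\sigma)\le2\exp(-2u^2)$ for $u>0$. Consequently, for
real or complex $Z,Z_1,\dots,Z_m$ of this kind, with bounds
$\sigma,\sigma_1,\dots,\sigma_m$,
\begin{equation}\label{e7}
\E|Z-\E Z|^4\le C\sigma^4,\qquad
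\E\max_{j\le m}\frac{|Z_j-\E Z_j|^2}{\sigma_j^2}\le C\log(2m).
\end{equation}

Fix a $C^\infty$ probability density $\beta$ on $\R$ supported in $[-1,1]$, and
let $\zeta_1,\dots,\zeta_N$ be independent with density $\beta$. Define
$$G_{N,L}=\frac LN\sum_{i=1}^N\zeta_i\Lambda_i,\qquad
\Lambda_i(x)=\max\big(0,\,1-N\|x-i/N\|\big).$$
Then $|G_{N,L}|\le L/N$, and $G_{N,L}$ is Lipschitz with constant $2L$. In the
next two lemmas $N$ exceeds a large absolute constant, $1\le L\le N^c$, and
$f=f_0+G_{N,L}$, where $f_0$ is a nonrandom function satisfying
\begin{equation}\label{e8}
|f_0(x)-f_0(x')|\le\|x-x'\|^{1-c}.
\end{equation}
The intervals $[(i-1)/N,i/N)$ will be called {\it grid intervals}.

\begin{lemma}\label{l7}
Let $\frac12N^{1+c}\le|n|\le2N^{1+3c}$. Then
\begin{enumerate}[{\rm(i)}]
\item $\E\,W_n(f,h)\le C/(|n|L)$ for every fixed $h$;
\item $\E\,U_n(f)\le C(\log N)/N$;
\item there is a random variable $X_n$ with $\E X_n\le C/(|n|L)$ such that
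$\int_\Sigma|e(nf)*e(nh)|^2\le X_n$ for all $h$ and all Borel sets
$\Sigma\subset\T$ with $|\Sigma|\le N^{-0.9}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u=e(nf)$ and $R(t)=\int u(x+t)\overline{u(x)}\,dx$. For all $x,x'$ there
is an $i$ with $|\Lambda_i(x)-\Lambda_i(x')|\ge\frac12\min(1,N\|x-x'\|)$. (To
see this, distinguish whether the grid intervals containing $x$ and $x'$ are
equal, adjacent, or neither.) The $\zeta_i$ are independent and $\hat\beta$
decays faster than any power, so
$$\big|\E\,u(x)\overline{u(x')}\big|\le
C\big(1+|n|L\min(1/N,\|x-x'\|)\big)^{-2/c}.$$
Integrating, we obtain
\begin{equation}\label{e9}
\|\E R\|_{L^1}\le C/(|n|L)+CN^{-2}\le C/(|n|L).
\end{equation}
Since $W_n(f,h)=\iint R(t'-t)\,e(nh(t)-nh(t'))\,dt\,dt'$, this proves (i).

By \eqref{e9}, $|\E\hat u(\xi)|^2\le\E|\hat u(\xi)|^2=\E\hat R(\xi)\le C/N$.
Changing one $\zeta_i$ changes $\hat u(\xi)$ by at most $4/N$. So \eqref{e7}
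gives $\E\max_{|\xi|\le N^6}|\hat u(\xi)|^2\le C(\log N)/N$. For $|\xi|>N^6$,
the H\"older continuity of $f$ gives
$|\hat u(\xi)|\le C|n|L|\xi|^{-1/2}\le C/N$. This proves (ii).

Let $v$ be a unit vector of $L^2(\T)$ vanishing off $\Sigma$, and put
$u^*(x)=\overline{u(-x)}$. Then
\begin{align*}
|\langle u*e(nh),v\rangle|^2&\le\|u^**v\|_{L^2}^2
\le\iint|R(x-x')|\,|v(x)|\,|v(x')|\,dx\,dx'\\
&\le\sup_x\int_\Sigma|R(x-x')|\,dx'
\le\|\E R\|_{L^1}+N^{-0.675}\|R-\E R\|_{L^4},
\end{align*}
where the last step is H\"older's inequality. Let $X_n$ be the last expression.
Changing one $\zeta_i$ changes $R(t)$ by at most $8/N$, so
$\E\|R-\E R\|_{L^4}\le CN^{-1/2}$ by \eqref{e7}. As $N^{-1.175}\le C/(|n|L)$,
we get (iii).
\end{proof}

\begin{lemma}\label{l8}
Put $\de=N^{c-1}$, and suppose that
\begin{equation}\label{e10}
\big|\{(x,t,t'):\|D_{f_0,h}(x,t,t')\|<9\de\}\big|\le N^{-0.99}
\quad\text{for every }h.
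\end{equation}
Then
$$\E\,\sup_h\sum_{N^{1+c}\le n\le N^{1+3c}}W_n(f,h)\le C\,\frac{\log N}L.$$
\end{lemma}

\begin{proof}
Put $M_0=N^{1+c}$, $M=N^{1+3c}$, $\theta=N^{-1/30}$ and
$s=\lceil N^{0.1}\rceil$. Note that $|f-f_0|\le\de$, and that $f_0$ oscillates
by at most $\de$ on any interval of length $1/N$.

Fix an even $C^\infty$ function $\eta$ with
$\chi_{[-1,1]}\le\eta\le\chi_{(-2,2)}$, and let
$$\psi(n)=\eta(n/M)-\eta(2n/M_0),\qquad\Psi(y)=\sum_n\psi(n)e(ny).$$
Then $0\le\psi\le1$, $\psi=1$ on $[M_0,M]$, and $\psi(n)=0$ outside the range
of Lemma \ref{l7}. The function $\Psi$ is real and even, $|\Psi|\le5M$, and
$|\Psi'|\le CM^2$. By Poisson summation and the rapid decay of $\hat\eta$, we
have $|\Psi(y)|\le N^{-2}$ for $\|y\|\ge\de$. For $V\subset\T^3$ write
$$S_h(V)=\int_V\Psi(D_{f,h}).$$
It suffices to estimate $S_h(\T^3)=\sum_n\psi(n)W_n(f,h)$. Rounding $h$ to
multiples of $N^{-3}$ changes this number by at most $CM^2N^{-3}\le1/L$, and
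reducing $h$ modulo $1$ does not change it. So we consider only functions $h$
with values in $Q=N^{-3}\Z\cap[0,1)$.

\smallskip
{\it Step 1: the exceptional sets.} Let $\rho_h(x)$ be the square root of the
measure of the $x$-section of the set in \eqref{e10}. Then
$\int\rho_h^2\le N^{-0.99}$. Whenever $\|x-x'\|\le1/N$ and $y\in\R$, we have
\begin{equation}\label{e11}
\big|\{t:\|f_0(x-t)+h(t)-y\|\le3\de\}\big|\le\rho_h(x'),
\end{equation}
because any two elements $t,t'$ of this set satisfy
$\|D_{f_0,h}(x',t,t')\|\le8\de$. Let $\Sigma_h$ be the union of those grid
intervals on which $\rho_h>\theta$ everywhere. Then
$|\Sigma_h|\le\theta^{-2}N^{-0.99}\le N^{-0.9}$, so $\Sigma_h$ consists of at
most $s$ grid intervals. For $x\notin\Sigma_h$, the left hand side of
\eqref{e11} is at most $\theta$.

Put $\tilde h(t)=-h(-t)$. For every function $F$ we have
\begin{equation}\label{e12}
D_{F,h}(x,t,t')=D_{F,\tilde h}(x-t-t',-t',-t),
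\end{equation}
and this change of variables preserves measure. Consider the subsets
$$V_1=\{x\in\Sigma_h\},\qquad V_2=\{x-t-t'\in\Sigma_{\tilde h}\},\qquad
V_0=\T^3\setminus(V_1\cup V_2)$$
of $\T^3$. They depend on $h$ and $f_0$, but not on the $\zeta_i$. We have
\begin{equation}\label{e13}
S_h(\T^3)=S_h(V_0)+S_h(V_1)+S_h(V_2)-S_h(V_1\cap V_2).
\end{equation}
Let $X=\sum_n\psi(n)X_n$, so that $\E X\le C(\log N)/L$. By Lemma \ref{l7}(iii)
and \eqref{e12}, both $S_h(V_1)$ and $S_h(V_2)$ lie in $[0,X]$. Also,
$$|S_h(V_1\cap V_2)|\le5M\,|\Sigma_h|\,|\Sigma_{\tilde h}|\le1/L.$$
Taking expectations in \eqref{e13} and using Lemma \ref{l7}(i), we get
$\E S_h(V_0)\le C(\log N)/L$ for every $h$. Therefore
$$S_h(\T^3)\le2X+C(\log N)/L+|S_h(V_0)-\E S_h(V_0)|.$$
Since $N^{-c}\le1/L$, it remains to prove that
\begin{equation}\label{e14}
\E\,\sup_h|S_h(V_0)-\E S_h(V_0)|^2\le CN^{-2c}.
\end{equation}

{\it Step 2: sampling.} A {\it pattern} is a sequence
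$\pi=(y_1,\dots,y_s,\Sigma,\Sigma')$, where $y_p\in Q$ and each of
$\Sigma,\Sigma'$ is a union of at most $s$ grid intervals. There are at most
$N^{6s}$ patterns. Fix $\bt=(t_1,\dots,t_s)\in\T^s$. For a pattern $\pi$ put
$H_{pq}=\{x:x\notin\Sigma,\ x-t_p-t_q\notin\Sigma'\}$ and
$$Z_\pi=\frac1{s(s-1)}\sum_{p\ne q}\int_{H_{pq}}
\Psi\big(f(x-t_p)+y_p-f(x-t_q)-y_q\big)\,dx.$$
For $a\in\T$, let $d_\pi(a)$ be the number of ordered pairs $p\ne q$ for which
the point $x=a+t_p$ belongs to $H_{pq}$ and satisfies
\begin{equation}\label{e15}
\|f_0(x-t_p)+y_p-f_0(x-t_q)-y_q\|\le3\de.
\end{equation}

Where \eqref{e15} fails, the integrand in $Z_\pi$ has absolute value at most
$N^{-2}$, whatever the $\zeta_i$ are. Changing $\zeta_i$ affects the integrand
only if $x-t_p$ or $x-t_q$ lies in $I_i=\{a:\|a-i/N\|<1/N\}$. By the symmetry
between $p$ and $q$, it changes $Z_\pi$ by at most
$CMs^{-2}\int_{I_i}d_\pi+2N^{-2}$. By the Cauchy--Schwarz inequality, the sum
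of the squares of these bounds is at most
$$\sigma_\pi^2:=\frac{CM^2}{s^4N}\int_\T d_\pi(a)^2\,da+CN^{-3}.$$
Put $Y(\bt)=\max_\pi|Z_\pi-\E Z_\pi|/\sigma_\pi$. Then \eqref{e7} gives
\begin{equation}\label{e16}
\E\,Y(\bt)^2\le Cs\log N\qquad\text{for every }\bt.
\end{equation}

Given $h$, let $\pi(\bt)=(h(t_1),\dots,h(t_s),\Sigma_h,\Sigma_{\tilde h})$.
Then $S_h(V_0)=\int_{\T^s}Z_{\pi(\bt)}\,d\bt$, and hence
\begin{equation}\label{e17}
|S_h(V_0)-\E S_h(V_0)|^2\le\int_{\T^s}Y(\bt)^2\,d\bt\cdot
\int_{\T^s}\sigma_{\pi(\bt)}^2\,d\bt.
\end{equation}
The first factor does not depend on $h$, and the second is not random.

\smallskip
{\it Step 3: the second factor.} The number $d_{\pi(\bt)}(a)$ counts the pairs
$p\ne q$ for which $(t_p,t_q)$ belongs to
$$\Gamma_a=\{(t,t'):(a+t,t,t')\in V_0,\ \|D_{f_0,h}(a+t,t,t')\|\le3\de\}.$$
By \eqref{e10}, $\int|\Gamma_a|\,da\le N^{-0.99}$.

For fixed $t$, the section of $\Gamma_a$ is empty unless $a+t\notin\Sigma_h$.
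So by \eqref{e11} its measure is at most $\min(\theta,\rho_h(a+t))$. In
particular,
$$|\Gamma_a|\le\int\rho_h\le N^{-0.495}\le\theta/s.$$
For fixed $t'$, the section is empty unless $a-t'\notin\Sigma_{\tilde h}$. By
\eqref{e12}, its elements $t$ satisfy
$\|D_{f_0,\tilde h}(a-t',-t',-t)\|\le3\de$. Applying \eqref{e11} to $\tilde h$,
we see that this section also has measure at most $\theta$.

Now expand $d_{\pi(\bt)}(a)^2$, and group the terms according to whether the
two pairs have two, one or no indices in common. Since $s\theta\ge1$, we obtain
$$\int_{\T^s}d_{\pi(\bt)}(a)^2\,d\bt\le
\big(2s^2+4s^3\theta+s^4|\Gamma_a|\big)|\Gamma_a|\le7s^3\theta\,|\Gamma_a|.$$
Consequently, for every $h$,
$$\int_{\T^s}\sigma_{\pi(\bt)}^2\,d\bt\le
\frac{CM^2\theta}{sN^{1.99}}+CN^{-3}\le\frac Cs\,N^{-0.017}.$$
By \eqref{e16} and \eqref{e17}, the left hand side of \eqref{e14} is at most
$CN^{-0.017}\log N$. This proves \eqref{e14} and the lemma.
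\end{proof}

\noindent{\bf Proof of Theorem \ref{t4}.}
Replacing $\omega(t)$ by $\min(\omega(t),t^{1-c/2})$, we may assume that
$\omega(t)\le t^{1-c/2}$. Put
$$k_j=(1+c)^j,\qquad N_j=\lceil\exp k_j\rceil,\qquad
\ell_j=N_j\,\omega(1/N_j)\le N_j^{c/2}.$$
By concavity, $\omega(t)\le\ell_jt$ for $t\ge1/N_j$, and $\omega(t)\ge\ell_jt$
for $t\le1/N_j$. For large $j$, the integral of $1/\omega$ over
$[1/N_j,1/N_{j-1}]$ is therefore at least $ck_j/(2\ell_j)$. Thus
$\sum k_j/\ell_j<\infty$. Let $\kappa=1+c/2$, and define $L_j$ by
$1/L_j=\sum_{i\ge j}\kappa^{i-j}/\ell_i$. Since $\kappa<1+c$, we have
\begin{equation}\label{e18}
L_j\le\ell_j,\qquad L_{j+1}\ge\kappa L_j,\qquad
\sum_j\frac{k_j}{L_j}\le C\sum_i\frac{k_i}{\ell_i}<\infty.
\end{equation}
Choose $j_0\ge1$ so large that $\sum_{j\ge j_0}2N_j^{-c/2}\le1$, and that for
$j\ge j_0$ the number $N_j$ is large enough for the lemmas and
$$L_j\ge1,\qquad 2N_j\le N_{j+1}^{1-c/2},\qquad N_{j+1}^{1+c}\le N_j^{1+3c}.$$
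Let $f_j=G_{N_j,L_j}$ $(j\ge j_0)$ be independent, and put
$f=\sum_{j\ge j_0}f_j$.

First we check that $f\in C^\omega$. If $t=\|x-x'\|\in(1/N_{j+1},1/N_j]$ with
$j\ge j_0$, then by \eqref{e18},
\begin{align*}
|f(x)-f(x')|&\le2t\sum_{i=j_0}^jL_i+\frac{2\ell_{j+1}}{N_{j+1}}
+2\sum_{i\ge j+2}N_i^{c/2-1}\\
&\le Ct\ell_j+2\omega(1/N_{j+1})+2/N_{j+1}\le C\omega(t).
\end{align*}
As $f$ is bounded, its restriction to $[0,1]$ belongs to $C^\omega$. Moreover,
for all $x,x'$ and $i\ge j_0$ we have, with $t=\|x-x'\|$,
$$|f_i(x)-f_i(x')|\le2N_i^{c/2}\min(t,1/N_i)\le2N_i^{-c/2}t^{1-c}.$$
So $f-f_j$ satisfies \eqref{e8}. We may therefore apply the lemmas
conditionally on $f_0=f-f_j$, with $N=N_j$ and $L=L_j$.

Every $n\ge N_{j_0}^{1+c}$ lies in one of the intervals
$[N_i^{1+c},N_i^{1+3c}]$, $i\ge j_0$. For such $n$, Lemma \ref{l7}(ii) gives
$\E\,U_{\pm n}(f)\le Cn^{3c-1}\log n$. Hence
$\E\sum_{|n|\le N_j}U_n(f)=O(N_j^{4c})$. By Markov's inequality and the
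Borel--Cantelli lemma, almost surely
$$\sum_{|n|\le N_j}U_n(f)\le N_j^{5c}\qquad\text{for all large }j.$$
Consider such a $j$, and put $\de=N_j^{c-1}$ and $m=\lfloor1/(22\de)\rfloor$.
The Fej\'er kernel $\sum_{|n|<m}(1-|n|/m)e(ny)$ is nonnegative, and is at least
$4m/\pi^2$ for $\|y\|\le11\de$. Since $|f_j|\le\de$, for every $h$ we have
$$\big|\{\|D_{f-f_j,h}\|<9\de\}\big|\le\big|\{\|D_{f,h}\|\le11\de\}\big|
\le C\de\sum_{|n|<m}W_n(f,h)\le CN_j^{6c-1}.$$
Let $\Omega_j$ be the event that $f_0=f-f_j$ satisfies \eqref{e10} with
$N=N_j$. (By Fatou's lemma, \eqref{e10} defines a closed subset of $C(\T)$.)
We have shown that almost surely $\Omega_j$ holds for all large $j$.

Put
$$B_j=\sup_h\sum_{N_j^{1+c}\le n\le N_j^{1+3c}}W_n(f,h).$$
This is finite and depends continuously on $f$. The event $\Omega_j$ depends
only on $f-f_j$, so Lemma \ref{l8} gives
$\E(\chi_{\Omega_j}B_j)\le Ck_j/L_j$. By \eqref{e18}, it follows that
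$\sum B_j<\infty$ almost surely. Fix such an $f$. Then there is a finite $B$
with
$$\sum_{n\in\Z}W_n(f,h)\le B\qquad\text{for every }h.$$

Now let $h$ be a simple function, and regard its restriction to $[0,1)$ as a
function on $\T$. Let $\mu$ be the image of the Haar measure of $\T^2$ under
the map $(x,t)\mapsto(x,f(x-t)+h(t))\in\T^2$. By Parseval's formula,
$\sum_{\xi,n}|\hat\mu(\xi,n)|^2=\sum_nW_n(f,h)\le B$. Thus $\mu$ has a density
whose $L^2$ norm is at most $\sqrt B$, and every Borel set of full $\mu$
measure has Haar measure at least $1/B$. The image of
$\graph(f|_{[0,1]})+\graph h$ under the quotient map $\R^2\to\T^2$ is such a
set, and the quotient map does not increase measure. Hence
$$\la_2\big(\graph(f|_{[0,1]})+\graph h\big)\ge1/B$$
for every simple $h$. The compact set $\graph(f|_{[0,1]})$ therefore fails to
have property ${\rm(K^t)}$, and so it is not graph-null. \qed

\end{document}
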